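\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\LJ}{\mathcal J}
\newcommand{\LE}{\mathcal E}
\newcommand{\LK}{\mathcal K}
\newcommand{\LI}{\mathcal I}
\newcommand{\LF}{\mathcal F}
\newcommand{\X}{\mathfrak X}
\newcommand{\ball}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\renewcommand{\Re}{\operatorname{Re}}
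\renewcommand{\Im}{\operatorname{Im}}

\title{Multi-time Loewner energy and length:\\ large deviation with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Half-watermelon SLE$_\kappa$ and multi-radial SLE$_\kappa$ with spiral obey a large deviation principle as $\kappa\to0+$, governed by the multi-time Loewner energy $\LJ$. We strengthen this limit theorem to inequalities at fixed small $\kappa$. For all Borel sets and all resolutions $\delta\ge e^{-1/\sqrt\kappa}$, the large deviation bounds hold with an error $O(\sqrt\kappa/\delta)$ in the logarithm of the probability. This order is optimal in both the upper and the lower bound. For small balls we find the exact constant: the ball of radius $\delta$ around a configuration of length $L$ has log-probability asymptotic to $-\LJ/\kappa-c_*L\sqrt\kappa/\delta$, with $c_*$ universal. As an application, the Laplace principle for Lipschitz functionals holds at the optimal rate $\kappa^{3/4}$.
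\end{abstract}

\tableofcontents

\section{Introduction}
For small $\kappa$, an SLE$_\kappa$ curve stays close to a hyperbolic geodesic, and the probability that it follows another curve is exponentially small in $1/\kappa$. Wang~\cite{W} identified the exponent as the Loewner energy. For several curves with a common target, Chen, Huang and Wu~\cite{CHW} proved the large deviation principle in two models, with the multi-time Loewner energy as rate function. Such a principle concerns a fixed set in the limit $\kappa\to0$. It gives no estimate at a given $\kappa$, and it does not say down to which scale the energy describes the law of the curves. This article settles both points.

\paragraph*{The two models.}
Fix $n\ge1$. By conformal invariance we work in standard domains.
\begin{itemize}
\item \emph{Chordal case:} half-$n$-watermelon SLE$_\kappa$ in $\HH$ from $x_1<\dots<x_n$ to $\infty$. We fix a conformal map $\varphi:\HH\to\U$.
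\item \emph{Radial case:} $n$-radial SLE$_\kappa$ with spiraling rate $\mu\in\R$ in $\U$, from $e^{\ii x_1},\dots,e^{\ii x_n}$ to $0$, where $x_1<\dots<x_n<x_1+2\pi$. We lift the curves to $\HH$ by $\varphi(z)=e^{\ii z}$.
\end{itemize}
These are \cite[Definitions 1.1 and 1.3]{CHW}; the description we use is recalled in Section~\ref{sec:common}. By \emph{the model} we mean the case together with $n,\mu,x,\varphi$. Its law is denoted by $\PP^\kappa$.

\paragraph*{Curve space.}
Let $\X$ be the set of $n$-tuples $\gamma=(\gamma^1,\dots,\gamma^n)$ of simple curves from the marked points to the target which meet each other and the boundary only at their ends. Let $\hat\gamma^j(\tau)$, $\tau\ge0$, be the $j$-th curve parameterized by its own capacity. We use the metric of \cite{CHW},
\[
\dist(\gamma,\tilde\gamma)=\max_j\sup_{\tau\ge0}\big|\varphi(\hat\gamma^j(\tau))-\varphi(\hat{\tilde\gamma}^j(\tau))\big|,
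\]
and denote its closed balls by $\ball(\gamma,\delta)$. Let $\LJ$ be the multi-time Loewner energy and $\gamma_0$ its unique zero. For $A\subset\X$ put
\[
\LJ(A)=\inf_A\LJ,\qquad A^{+\delta}=\bigcup_{\gamma\in A}\ball(\gamma,\delta),\qquad A^{-\delta}=\{\gamma:\ball(\gamma,\delta)\subset A\}.
\]

\subsection{Large deviation with optimal error}

\begin{theorem}\label{thm:main}
Fix the model and $M>0$. There exist $C,\kappa_0>0$ such that, for all $\kappa\le\kappa_0$, all $\delta\in[e^{-1/\sqrt\kappa},1]$ and all Borel sets $A\subset\X$,
\begin{align}
\log\PP^\kappa[A]&\le-\frac{\min\{\LJ(A^{+\delta}),M\}}\kappa+C\frac{\sqrt\kappa}\delta,\label{eq:upper}\\
\log\PP^\kappa[A]&\ge-\frac{\LJ(A^{-\delta})}\kappa-C\frac{\sqrt\kappa}\delta,\qquad\text{provided }\LJ(A^{-\delta})<M.\label{eq:lower}
\end{align}
\end{theorem}

The level sets of $\LJ$ are compact (Lemma~\ref{lem:good}). Letting $\kappa\to0$, then $\delta\to0$ and $M\to\infty$, we therefore recover \cite[Theorems 1.2 and 1.4]{CHW}, which our proof does not use. Moreover, $A$ may now depend on $\kappa$, at any resolution $\delta\gg\kappa^{3/2}$. We do not make the dependence of $C$ on $M$ explicit.

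After \cite{W}, large deviation principles were proved in the Hausdorff metric by Peltola and Wang~\cite{PW} and by Krusell~\cite{K}, and for capacity-parameterized curves by Guskov~\cite{G} and by Abuzaid and Peltola~\cite{AP}. Multi-radial SLE was also treated by Abuzaid, Healey and Peltola, in finite time~\cite{AHP1} and, without spiral, in infinite time~\cite{AHP2}. All these are limit theorems with no error term. To our knowledge, the results below and Theorem~\ref{thm:main} are new already for one chordal curve.

\subsection{Small balls: energy and length}
Let $L(\gamma)$ be the sum of the Euclidean lengths of the curves $\varphi(\gamma^j)$. It is finite when $\LJ(\gamma)<\infty$. For a continuous function $k$, define
\[
\LI k(t)=\int_0^t\frac{k_{t-r}}{2\sqrt r}\ud r .
\]
For a standard Brownian motion $B$, $\LI B(t)=\int_0^t(t-s)^{1/2}\ud B_s$ is the Riemann--Liouville process of index one. Its small ball constant (see \cite{LL} and Lemma~\ref{lem:cstar}) is
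\begin{equation}\label{eq:cstar}
c_*=-\lim_{a\to0+}a\log\PP\Big[\sup_{[0,1]}|\LI B|\le a\Big]\in(0,\infty).
\end{equation}

\begin{theorem}\label{thm:exact}
Fix the model and $\gamma\in\X$ with $\LJ(\gamma)<\infty$. Suppose that $\delta=\delta(\kappa)$ satisfies $\delta/\sqrt\kappa\to0$ and $\sqrt\kappa\log(1/\delta)\to0$ as $\kappa\to0+$. Then
\[
\log\PP^\kappa[\ball(\gamma,\delta)]=-(1+o(1))\Big(\frac{\LJ(\gamma)}\kappa+c_*L(\gamma)\frac{\sqrt\kappa}\delta\Big).
\]
In particular, $\kappa\log\PP^\kappa[\ball(\gamma,a\kappa^{3/2})]\to-\LJ(\gamma)-c_*L(\gamma)/a$ for every $a>0$.
\end{theorem}

Thus $\kappa^{3/2}$ is exactly the scale at which the energy ceases to be the rate function. Taking $\gamma=\gamma_0$ shows that the error in \eqref{eq:lower} has the right order. The next statement does the same for \eqref{eq:upper}, and shows that the cutoff $e^{-1/\sqrt\kappa}$ has the right form.

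\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item[(1)] Fix the model. There is $c>0$ such that, whenever $\kappa^{3/2}\ll\delta\ll\kappa^{1/2}$, there are open sets $A_\kappa$ with $\PP^\kappa[A_\kappa]\to1$ and $\LJ(A_\kappa^{+\delta})/\kappa\ge c\sqrt\kappa/\delta$.
\item[(2)] In the chordal case with $n=1$, we have $\log\PP^\kappa[\ball(\gamma_0,\delta)]\le-c\kappa\delta^{-1}\log(1/\delta)$ for small $\kappa$ and all $\delta\le\kappa^4$. Hence \eqref{eq:lower} fails when $\sqrt\kappa\log(1/\delta)\to\infty$.
\end{enumerate}
\end{proposition}

For fixed $\kappa$, the support theorem of Tran and Yuan~\cite{TY} gives positivity of ball probabilities for one curve. The Onsager--Machlup results \cite{CW,F} concern ratios of probabilities of small neighborhoods. For Brownian motion itself, the combination of an energy term and a small ball term goes back to de Acosta~\cite{dA}; for weighted small ball problems see \cite{LiLi}.

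The proofs have two ingredients.
\begin{itemize}
\item The first is deterministic (Proposition~\ref{prop:pert}). We construct a symmetric convex set $\LK$ of noises, of probability at least $\exp(-C\sqrt\kappa/\delta)$. Adding an element of $\LK$ to a control of bounded energy moves the curves by at most $\delta$, for all time. This replaces the return estimates of earlier work. Our study of the backward Loewner flow builds on ideas of Rohde, Tran and Zinsmeister~\cite{RTZ} and of Friz and Shekhar~\cite{FS}.
\item The second is a pair of Gaussian inequalities for shifts of $\LK$ (Lemma~\ref{lem:shift}). One is the Cameron--Martin bound. The other comes from the functional Santal\'o inequality \cite{AKM,L}.
\end{itemize}

\subsection{Rate of convergence in the Laplace principle}

\begin{proposition}\label{prop:laplace}
Fix the model. There is $C$ such that, for all small $\kappa$ and all $1$-Lipschitz $\Phi:\X\to\R$,
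\[
\Big|\kappa\log\E^\kappa\big[e^{-\Phi/\kappa}\big]+\inf_\X(\Phi+\LJ)\Big|\le C\kappa^{3/4}.
\]
For $\Phi=\dist(\cdot,\gamma_0)$, the left side is asymptotic to $2\sqrt{c_*L(\gamma_0)}\,\kappa^{3/4}$.
\end{proposition}

\paragraph*{Outline.}
Section~\ref{sec:pre} sets up the common-time parameter and a class of regular controls. Section~\ref{sec:flow} studies the backward flow. Section~\ref{sec:pert} proves the perturbation estimate and Theorem~\ref{thm:main}. Section~\ref{sec:balls} proves Theorem~\ref{thm:exact} and Propositions~\ref{prop:opt} and~\ref{prop:laplace}. The Gaussian estimates are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Common-time parameter}\label{sec:common}
We treat the two cases together, with the notation
\begin{align*}
\text{chordal:}&\quad v(z)=2/z,\quad\mu=0,\quad\ell(t)=\sqrt{1+t},\quad y(r)=\sqrt r;\\
\text{radial:}&\quad v(z)=\cot(z/2),\quad\ell(t)=1,\quad y(r)=\max\{\sqrt r,r\}.
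\end{align*}
Put $m(t)=\int_0^t\ell(s)^{-2}\ud s$ and $b(t)=\min\{\sqrt t,\ell(t)\}$. When the argument of $\ell,m,b$ is omitted, it is the current time. On $\R$, the function $v$ decreases between its poles. At distance $a$ from the poles, $v'=O(a^{-2})$ and $v''=O(a^{-3})$.

A \emph{control} is a continuous $w:[0,\infty)\to\R^n$ with $w_0=0$. Its energy is $\LE(w)=\frac12\int_0^\infty|\dot w|^2$, and is infinite if $w$ is not absolutely continuous. It defines a driver $X$ and a Loewner chain $g_t=f_t^{-1}$ by
\begin{gather}
X_t=x+w_t+\int_0^tF(X_s)\ud s,\qquad F^j(X)=\mu+2\sum_{i\ne j}v(X^j-X^i),\label{eq:dyson}\\
\partial_tg_t=V_t(g_t),\qquad g_0(z)=z,\qquad V_t(z)=\sum_iv(z-X^i_t).\notag
\end{gather}
Let $\gap(X)$ be the least distance between two coordinates, taken modulo $2\pi$ in the radial case ($\gap=\infty$ if $n=1$). We call $w$ \emph{simple} if $X$ has no collision and the chain is generated by $n$ disjoint simple curves $\gamma^j(t)=f_t(X^j_t)$.

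For fixed $j$, let $G_t$ be the mapping-out function of $\gamma^j([0,t])$ alone. As $\Im z\to\infty$, it is normalized by
\[
G_t(z)=z+2T_j(t)/z+O(z^{-2})\ \text{ (chordal)},\qquad G_t(z)=z-\ii T_j(t)+o(1)\ \text{ (radial)}.
\]
We call $T_j$ the \emph{clock}; thus $\gamma^j(t)=\hat\gamma^j(T_j(t))$. We use the following known facts.
\begin{itemize}
\item[(F1)] (\cite[Sections 4.5 and 6.5]{CHW}; see also \cite{HL}.) Each $\gamma\in\X$ comes from a simple control $w$, and $\LJ(\gamma)=\LE(w)$. Under $\PP^\kappa$, $\kappa\le4$, we have $w=\sqrt\kappa B$ with $B$ a standard Brownian motion in $\R^n$. With $\psi_t=G_t\circ f_t$, the clock satisfies $T_j'=\psi_t'(X^j_t)^2\ge1$ and $t\le T_j(t)\le nt$.
\item[(F2)] (\cite{S} in the chordal case, \cite{AHP1} in the radial case.) If $X$ has no collision and $\dot X\in L^2_{\rm loc}$, then $w$ is simple.
\end{itemize}

\begin{lemma}\label{lem:cont}
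If a sequence converges in $(\X,\dist)$, then the clocks, drivers, controls and common-time curves converge locally uniformly.
\end{lemma}
\begin{proof}
Stop the curves at own capacities $\mathbf t=(t_1,\dots,t_n)$, and let $\beta_j(\mathbf t)$ be the corresponding value of $\psi'(X^j)^{-2}$. By Carath\'eodory convergence, $\beta_j$ and the driver converge locally uniformly as functions of $\mathbf t$. So it suffices to treat the clocks $\mathbf T=(T_1,\dots,T_n)$. They satisfy
\[
\int_0^{T_j(t)}\beta_j\big(\mathbf T(T_j^{-1}(\tau))\big)\ud\tau=t .
\]
On compact sets, $\beta_j$ is bounded above and below and the clocks are bi-Lipschitz. Also $\beta_j$ is Lipschitz in $t_i$ for $i\ne j$, since $\partial_{t_i}\log\beta_j=2\beta_iv'(X^j-X^i)$. Subtract the identities for a member of the sequence and for the limit. At equal $\tau$ the $j$-th arguments agree. Hence the largest difference $e(t)$ of the clocks on $[0,t]$ satisfies $e(t)\le o(1)+C\int_0^te$, and Gronwall's lemma applies.
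\end{proof}

\subsection{Regular controls}
Extend controls by $0$ to negative times. Let $\omega(t,r)$ be the oscillation of $w$ on $[t-r,t]$, and put $\lambda(t,r)=m(t)+\log(\ell(t)^2/r)$.

\begin{definition}
Let $\Lambda\ge1$ and $\eta\ge0$. A control is \emph{$(\Lambda,\eta)$-regular} if
\begin{equation}\label{eq:reg}
\int_r^{\ell(t)^2}\frac{\omega(t,s)^2}{s^2}\ud s\le\Lambda+\eta\lambda(t,r)\qquad\text{for all }t\ge0\text{ and }0<r\le\ell(t)^2 .
\end{equation}
\end{definition}

These controls form a closed symmetric convex set. Integrating over $[r,2r]$ gives
\begin{equation}\label{eq:osc}
\omega(t,r)^2\le2r\,(\Lambda+\eta\lambda(t,r)),\qquad r\le\ell(t)^2/2.
\end{equation}
By Hardy's inequality, $\LE(h)\le M$ implies that $h$ is $(\Lambda,0)$-regular for $\Lambda\ge8M$. We always take $\Lambda\ge8M$. The constants in $\lesssim$ and $O(\cdot)$ may depend on the model, $M$ and $\Lambda$. Through Section~\ref{sec:flow}, they depend on $x$ only via a lower bound on $\gap(x)$. We assume throughout that $\eta$ is below a small constant depending only on the model.

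\begin{lemma}\label{lem:gap}
There is $C_0$, depending only on the model, such that every $(\Lambda,\eta)$-regular control has a driver defined for all time, with $\gap(X_t)\gtrsim\ell(t)e^{-C_0\eta m(t)}$.
\end{lemma}
\begin{proof}
We first find $\theta>0$, depending only on the model, such that before any collision
\begin{equation}\label{eq:gapclaim}
r\le\ell(t)^2/2\ \text{ and }\ \omega(t,r)\le\theta^3\sqrt r\quad\Longrightarrow\quad\gap(X_t)\ge\theta\sqrt r.
\end{equation}
Let $S$ solve $\dot S=F(S)$, and let $a=\gap(S)$ be attained by the pair $j,j+1$. In the chordal case, for a.e.\ time,
\[
a'=\frac8a-\sum_{i\ne j,j+1}\frac{4a}{(S^{j+1}-S^i)(S^j-S^i)}\ge\frac8a\Big(1-\sum_{p=1}^n\frac1{p(p+1)}\Big).
\]
In the radial case there is an additional $O(a)$, because $v(z)-2/z$ is smooth on $[-3\pi/2,3\pi/2]$. So $(a^2)'\ge c$; in the radial case this holds while $a\le c$.

Start $S$ at time $t_-=(t-r)_+$ from a point with gap at least $\theta\sqrt r$ and within $C\theta\sqrt r$ of $X_{t_-}$. If $t_-=0$, then $r\le1$ and we start from $x$. Then $\gap(S)\ge\theta\sqrt r$ on $[t_-,t]$ and $\gap(S_t)\ge c\sqrt r$.

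Put $\xi=w-w_{t_-}$ and $N=X-(S+\xi)$. Since $v$ decreases, $N\cdot(F(X)-F(S+\xi))\le0$. Therefore
\[
|N|'\le|F(S+\xi)-F(S)|\le C\theta^3\sqrt r/(\theta^2r).
\]
It follows that $|X_t-S_t|\le C\theta\sqrt r$, which gives \eqref{eq:gapclaim} for small $\theta$.

If $\omega(t,s)>\theta^3\sqrt s$ for all $s\in[r,\ell^2/2]$, then \eqref{eq:reg} gives $\theta^6\log(\ell^2/2r)\le\Lambda+\eta\lambda(t,r)$. For $\eta\le\theta^6/2$, this forces $r\gtrsim\ell^2e^{-2\eta m/\theta^6}$. So \eqref{eq:gapclaim} applies at a scale of at least this order.
\end{proof}

By (F2), every control of finite energy is therefore simple. Its driver satisfies $|\dot X|\lesssim|\dot h|+1/\ell$.

\section{Estimates on the backward flow}\label{sec:flow}
In this section we linearize the position of a tip as a function of the driver. Fix a simple control, an index $j$ and a time $t>0$. The \emph{backward flow} of the tip is
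\[
z_r=g_{t-r}(\gamma^j(t)),\qquad Z_r=z_r-X^j_{t-r}=U_r+\ii Y_r,\qquad0\le r\le t.
\]
It solves $z'=-V_{t-r}(z)$, with $Z_0=0$ and $Z_t=\gamma^j(t)-x_j$. It is the limit of the solutions started from $Z_0=\ii a$ as $a\downarrow0$. Define
\[
a^i_r=-v'(z_r-X^i_{t-r}),\qquad\Pi(r)=f'_{t-r}(z_r)=\exp\int_r^t\sum_ia^i,\qquad K^i(r)=-a^i_r\,\Pi(r).
\]

\subsection{A priori bounds}
Suppose that $\gap(X)\ge\ell_*$ on $[t-R_*,t]$, with $\ell_*\le1$ in the radial case. As long as $|Z|\le\ell_*/4$,
\[
\mathrm dZ_r=(-2/Z_r+\Xi_r)\ud r-\mathrm dw^j_{t-r},\qquad|\Re\Xi|\le C/\ell_*,\quad|\Im\Xi|\le CY/\ell_*^2 .
\]
The term $\Re(-2/Z)$ points towards $0$. Looking back to the last zero of $U$, and using $(Y^2)'\le4+CY^2/\ell_*^2$, we get
\begin{equation}\label{eq:basic}
|U_r|\le\omega(t,r)+Cr/\ell_*,\qquad Y_r^2\le4r(1+Cr/\ell_*^2).
\end{equation}
So if $\sqrt{R_*}$ and $\omega(t,R_*)$ are small multiples of $\ell_*$, then $|Z|\le\ell_*/4$ and \eqref{eq:basic} hold on all of $[0,R_*]$. On that interval, with $q=Y^2/r$, direct differentiation gives
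\begin{align}
r(\log q)'&\ge\frac4{q+U^2/r}-1-\frac{Cr}{\ell_*^2},\label{eq:q}\\
\Big(\log\frac{|\Pi|}Y\Big)'&=-\frac{4U^2}{|Z|^4}+O(\ell_*^{-2}).\label{eq:mono}
\end{align}

\begin{lemma}\label{lem:flow}
Let the control be simple and $(\Lambda,\eta)$-regular.
\begin{enumerate}
\item[(1)] There is $C$, depending only on the model, such that for $t\ge1$
\[
\Im\gamma^j(t)\gtrsim\sqrt t\,e^{-C\eta m}\ \text{ (chordal)},\qquad\Im\gamma^j(t)\ge(n-C\eta)t-O(1)\ \text{ (radial)}.
\]
In particular $\gamma\in\X$.
\item[(2)] There is $c>0$ such that the following holds with $R=\min\{t,c\ell^2\}\asymp b^2$. If $r_0\le c\ell^2$ and $\eta\lambda(t,r_0)\le20$, then \eqref{eq:basic}--\eqref{eq:mono} hold on $[0,R]$ with $\ell_*\asymp\ell$, and
\[
|Z_r|\lesssim\sqrt{\max\{r,r_0\}}\ \text{ on }[0,R],\qquad Y_r\gtrsim y(r)\ \text{ on }[r_0,t],\qquad\int_{[r_0,R]}\frac{U_r^2}{r^2}\ud r\lesssim1 .
\]
\end{enumerate}
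\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gap} and \eqref{eq:osc}, we may take $\ell_*=c'\ell e^{-C_0\eta m}$ and $R_*=\min\{t,c''\ell^2e^{-(2C_0+1)\eta m}\}$, with small constants $c',c''$. Wherever $q\le1$, \eqref{eq:basic} and \eqref{eq:q} give $r(\log q)'\ge1-8\omega(t,r)^2/r$.

For the flow started from $\ii a$ we have $q(0+)=\infty$. If $q(r)<1$, integrate from the last time $r_1<r$ with $q=1$. By \eqref{eq:reg} and $8\eta\le1$,
\[
\log q(r)\ge\log(r/r_1)-8(\Lambda+\eta\lambda(t,r_1))\ge-8(\Lambda+\eta\lambda(t,r)),\qquad r\le R_*.
\]
This bound passes to the limit $a\downarrow0$. For $t\ge1$ it gives $Y_{R_*}\gtrsim\ell e^{-C\eta m}$.

The function $Y$ increases. In the radial case $Y'\ge n\tanh(Y/2)$, so $e^{-nr/2}\sinh(Y_r/2)$ increases as well. This proves (1). Under the hypothesis of (2), $\eta m\le20$, so $R\le R_*$ for small $c$. The lower bound on $Y$ follows as above, and the other two bounds follow from \eqref{eq:basic}, \eqref{eq:osc} and \eqref{eq:reg}.
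\end{proof}

\subsection{Linearization}
From now on, symbols without a tilde refer to a control $h$ with $\LE(h)\le M$. For $h$ we have $\eta=0$, so $r_0$ may be arbitrarily small. Symbols with a tilde refer to a simple $(\Lambda,\eta)$-regular control $w$, and $D=\tilde X-X$.

\begin{lemma}\label{lem:lin}
For $0<r\le t$,
\begin{equation}\label{eq:kernel}
\int_0^r|K^i|\lesssim\frac{\min\{\sqrt r,b\}}b,\qquad\sup_{[r,t]}|K^i|+\int_r^t|(K^i)'|\lesssim\frac1{b\sqrt r}.
\end{equation}
If $|D|\le d$ on $[0,t]$, $d^2\le R$ and $\eta\lambda(t,d^2)\le20$, then
\begin{equation}\label{eq:lin}
\Big|\tilde\gamma^j(t)-\gamma^j(t)-\sum_i\int_0^tK^i(r)D^i_{t-r}\ud r\Big|\lesssim\frac{d^2}b\log\Big(2+\frac bd\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $-\tilde a^i_r$ be the divided difference of $v$ between $z_r-X^i_{t-r}$ and $\tilde z_r-\tilde X^i_{t-r}$. Then $\zeta=\tilde z-z$ solves
\[
\zeta'=\sum_i\tilde a^i_r\,(\zeta-D^i_{t-r}).
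\]
Take $r_0$ as in Lemma~\ref{lem:flow}(2). We claim that
\begin{equation}\label{eq:contract}
\Big|\exp\int_r^{r'}\sum_i\tilde a^i\Big|\lesssim\frac{\min\{\sqrt r,b\}}{\min\{\sqrt{r'},b\}},\qquad r_0\le r\le r'\le t.
\end{equation}
We always have $|\tilde a^i|\lesssim y(r)^{-2}$, and the integral of this over $[R/2,t]$ is bounded. On $[r_0,R/2]$ we have $\sum_i\tilde a^i=2/(Z\tilde Z)+O(\ell^{-2})$ and $Y\tilde Y\le4r+O(r_0+r^2/\ell^2)$. Hence
\[
\Re\frac2{Z\tilde Z}=\frac{2(U\tilde U-Y\tilde Y)}{|Z|^2|\tilde Z|^2}\le-\frac2{Y\tilde Y}+O\Big(\frac{U^2+\tilde U^2}{r^2}\Big)\le-\frac1{2r}+O\Big(\frac{U^2+\tilde U^2+r_0}{r^2}+\frac1{\ell^2}\Big).
\]
The error has bounded integral, which proves \eqref{eq:contract}. Taking $w=h$ gives $|\Pi(r)|\lesssim\min\{\sqrt r,b\}/b$.

On an interval $[r,2r]\cap[0,t]$, the path $z_s-X^i_{t-s}$ has length $O(y(r))$, by the bound on $\dot X$ and Cauchy--Schwarz. So $a^i$ has supremum and variation $O(y(r)^{-2})$ there. The same quantities for $K^i$ are $O(\min\{\sqrt r,b\}/(b\,y(r)^2))$. Summing over dyadic intervals proves \eqref{eq:kernel}.

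For \eqref{eq:lin}, take $r_0=d^2$. Then $|\zeta_{r_0}|\lesssim d$. By \eqref{eq:contract} and variation of constants, $|\zeta|\lesssim d$ on $[r_0,t]$. Hence $|\tilde a^i-a^i|\lesssim d/y^3$. Variation of constants with the coefficients $a^i$ now gives
\[
\zeta_t=\Pi(r_0)\zeta_{r_0}+\sum_i\int_{r_0}^tK^i(r)D^i_{t-r}\ud r+O\Big(d^2\int_{r_0}^t\frac{|\Pi(r)|}{y(r)^3}\ud r\Big).
\]
The first term is $O(d^2/b)$, and so is the missing integral over $[0,r_0]$. The last term is bounded by the right side of \eqref{eq:lin}.
\end{proof}

\subsection{Speed of a finite-energy curve}
For one chordal curve, the Lipschitz bound below is due to Friz and Shekhar~\cite{FS}.

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item[(1)] For all $t,t'>0$, we have $|\gamma^j(t')-\gamma^j(t)|\lesssim|t'-t|/b(t)$.
\item[(2)] Fix $h$. As $r\to0$, uniformly in $t\ge r$ and for $r'\le t$ with $r'/r$ in a compact subset of $(0,\infty)$,
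\begin{equation}\label{eq:local}
Z_r=2\ii\sqrt r\,(1+o(1)),\qquad K^j(r')=(1+o(1))\frac{\Pi(r)}{2\sqrt{rr'}},\qquad K^i(r')=O(|\Pi(r)|)\quad(i\ne j).
\end{equation}
\item[(3)] The limit $\nu_j(t)=\lim_{r\to0}|\Pi(r)|/\sqrt r$ exists locally uniformly in $t>0$. It is continuous and positive, and equals $|\dot\gamma^j(t)|$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t'=t+r_0$ with $0<r_0\le R/4$. The path $r\mapsto g_{t-r}(\gamma^j(t'))$ is the backward flow at time $t'$, shifted by $r_0$. It obeys all the bounds used for \eqref{eq:contract}, and at $r=r_0$ it is within $O(\sqrt{r_0})$ of $z_{r_0}$. Since $D=0$, we get $|\gamma^j(t')-\gamma^j(t)|\lesssim r_0/b$. So $|\dot\gamma^j|\lesssim1/b$, and we integrate.

(2) Uniformly in $t$ we have $\omega(t,r)=o(\sqrt r)$, so $U_r=o(\sqrt r)$. By \eqref{eq:basic}, $q\le4+o(1)$. For fixed $\theta>0$ and small $r$, \eqref{eq:q} shows that $q$ increases whenever $q\le4-\theta$. Starting from $\ii a$ as before, we conclude that $q\to4$. Thus $a^j_r=-(1+o(1))/(2r)$, while $a^i_r=O(1)$ for $i\ne j$. This gives \eqref{eq:local}.

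(3) By Hardy's inequality, $\int_0^r\omega(t,s)^2s^{-2}\ud s\to0$ uniformly in $t$. So \eqref{eq:mono} shows that $\log(|\Pi(r)|/Y_r)$ converges locally uniformly in $t$, which gives the limit and its properties. Next apply $f_{t-r}$ to the images of $\gamma^j(t)$ and $\gamma^j(t+\theta r)$. By \eqref{eq:local} and Koebe's distortion theorem, for small fixed $\theta$,
\[
|\gamma^j(t+\theta r)-\gamma^j(t)|=|\Pi(r)|\,\theta\sqrt r\,(1+O(\theta)+o(1)).
\]
Let $r\to0$ and then $\theta\to0$.
\end{proof}

We write $\sigma_j(t)=|\varphi'(\gamma^j(t))|\,\nu_j(t)$. Then $L(\gamma)=\sum_j\int_0^\infty\sigma_j$, and this is finite by Lemmas~\ref{lem:flow}(1) and~\ref{lem:speed}(1).

\section{Perturbation estimate and large deviation}\label{sec:pert}
We now specify the noises that move the curves very little. They are small, and their integrals are small, compared with a time scale $\rho$. For $\eps,u>0$, put
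\[
\rho(t)=u\,b(t)\ell(t)e^{m(t)/5},
\]
and let $\LK(u,t)$ be the set of controls $k$ such that
\begin{equation}\label{eq:K}
|k_s|\le\eps\rho(s)^{1/2}\quad\text{and}\quad\Big|\int_0^sk\Big|\le\eps\rho(s)^{3/2}\qquad\text{for all }s\le t.
\end{equation}
For the configurations $\gamma$ and $\tilde\gamma$ of two controls $h$ and $w$, define
\[
\Delta_j(t)=\big|\varphi(\tilde\gamma^j(t))-\varphi(\hat\gamma^j(\tilde T_j(t)))\big|,\qquad\text{so that}\quad\dist(\gamma,\tilde\gamma)=\max_j\sup_t\Delta_j(t).
\]

\begin{proposition}\label{prop:pert}
Fix $M$ and $\Lambda$. There are $C_1\ge1$ and $\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and $e^{-2/\eps}\le\eps u\le1$. Suppose that $\LE(h)\le M$, that $k\in\LK(u,t)$, and that $w=h+k$ is simple and $(\Lambda,\eps)$-regular. Then
\begin{equation}\label{eq:pert}
\Delta_j(t)\le C_1\,\eps u\,e^{-m(t)/20}.
\end{equation}
Moreover, fix $h$ and let $\eps$, $u$ and $\eps\log(1/u)$ tend to $0$. Then, uniformly in $k$ and in $t$ in compact subsets of $(0,\infty)$,
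\begin{equation}\label{eq:fine}
\Delta_j(t)=\sigma_j(t)\,|\LI k^j(t)|+o(\eps u).
\end{equation}
\end{proposition}

We compare the drivers in Section~\ref{sec:drivers} and the clocks in Section~\ref{sec:clocks}. Both subsections assume the hypotheses of the proposition and
\begin{equation}\label{eq:near}
m(t)\le5\log(1/\eps u).
\end{equation}
Then $\eps m\le10$, so both drivers have gap $\gtrsim\ell$ on $[0,t]$. Also $\eps\sqrt\rho\le\sqrt\eps\,\ell$ on $[0,t]$. The \emph{fine regime} means the limit in which \eqref{eq:fine} is stated.

If $f=\rho^p\ell^{-p'}$ with $p>0$ and $p'\le2p$, then $fe^{-pm/5}$ is nondecreasing. Using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:sum}
\int_0^tf\,\big(\ell^{-2}+|\dot X|\,\ell^{-1}\big)\ud s\lesssim f(t).
\end{equation}

\subsection{Comparison of the drivers}\label{sec:drivers}

\begin{lemma}\label{lem:driver}
Write $D=k+e$. On $[0,t]$ we have $|D|\lesssim\eps\sqrt\rho$ and $|e|\lesssim\eps\rho/\ell$. In the fine regime, $e=o(\eps u)$.
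\end{lemma}
\begin{proof}
By \eqref{eq:dyson}, $e'=\tilde A(k+e)$, where $(\tilde AD)^j=\sum_i\alpha_{ij}(D^i-D^j)$ and $-\alpha_{ij}/2$ is a divided difference of $v$. Thus $0\le\alpha_{ij}\lesssim\ell^{-2}$. So $\tilde A$ is a Markov generator, and its flow contracts the maximum norm. By \eqref{eq:sum}, $|e_t|\lesssim\int_0^t|k|\ell^{-2}\lesssim\eps\sqrt\rho$. This gives the bound on $D$.

Let $A=\nabla F(X)$. Then $|\tilde A-A|\lesssim|D|\ell^{-3}$ and $|A'|\lesssim|\dot X|\ell^{-3}$. Put $N_t=\int_0^t\tilde Ak$. Integrating $\int Ak$ by parts and using \eqref{eq:K} and \eqref{eq:sum}, we get
\[
|N|\lesssim\eps\rho^{3/2}\ell^{-2}+\eps^2\rho\,\ell^{-1}.
\]
Since $(e-N)'=\tilde A(e-N)+\tilde AN$, the same bound holds for $e$. Use this bound when $\rho\le\ell^2$, and the bound $\eps\sqrt\rho$ otherwise.
\end{proof}

\subsection{Comparison of the clocks}\label{sec:clocks}

\begin{lemma}\label{lem:clock}
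We have $|\tilde T_j(t)-T_j(t)|\lesssim(1+m)^2\eps\rho$. In the fine regime, this difference is $o(\eps u)$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$. For $s\le t$, put $E_s=G_t\circ f_s$ and $\tilde E_s=\tilde G_t\circ\tilde f_s$. The map $E_s$ is defined off the future curve $g_s(\gamma^j((s,t]))$, and $\partial_sE_s=-E_s'V_s$. We will express the difference of the clocks by a contour integral of these maps.

\emph{Step 1: the contour.}
Fix real points $p_-<x_j<p_+$ that separate $x_j$ from the other marked points. Let $\Theta=|g_s(p_\pm)-X^j_s|$. While $\Theta/\ell$ is below a small constant, $\Theta'\ge1/\Theta-|\dot h|$, and hence $(\log(\Theta/\ell))'\ge-|\dot h|^2/2$. Therefore $\Theta\ge3c_1\ell(s)$ for all $s$, with $c_1\gtrsim1$. As $v$ decreases on $\R$, the maximum principle gives $|\tilde g_s(p_\pm)-g_s(p_\pm)|\le\sup_{[0,s]}|D|\lesssim\sqrt\eps\,\ell(s)$.

Apply Lemma~\ref{lem:flow}(2) at each time $t'\in(s,t]$, with $r_0=e^{-6/\eps}\ell(t')^2$. It shows that every point $z$ of either future curve satisfies
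\[
\Im z\gtrsim\ell(s)\qquad\text{or}\qquad|z-X^j_s|\lesssim\Im z+\sqrt\eps\,\ell(s).
\]
So for a small $c_2\gtrsim1$, those points with $\Im z\le2c_2\ell(s)$ have $|\Re z-X^j_s|\le c_1\ell(s)/2$.

The contour $\Gamma_s$ rises from $X^j_s+c_1\ell(s)$ to height $c_2\ell(s)$ and then runs to the right. In the chordal case it passes through $\infty$, returns from the left, and descends to $X^j_s-c_1\ell(s)$. In the radial case it descends to $X^j_s+2\pi-c_1\ell(s)$.

By Schwarz reflection, $E_s$ and $\tilde E_s$ are analytic within distance $c\,\ell(s)$ of $\Gamma_s$, and real on $\R$ near its endpoints. In this neighborhood $|\Im E_s|\lesssim(1+m)\ell$, because $G_t$ decreases imaginary parts and $f_s$ increases them by $O((1+m)\ell)$. Consequently, on $\Gamma_s$,
\begin{equation}\label{eq:E}
|E_s'|\lesssim1+m,\qquad|\partial_sE_s'|\lesssim(1+m)\ell^{-2}.
\end{equation}
The same holds for $\tilde E_s$. The poles of $V_s$ and $\tilde V_s$ are at distance $\gtrsim\ell(s)$ from $\Gamma_s$.

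\emph{Step 2: an identity.}
Define
\[
I(s)=\int_{\Gamma_s}\Im\big[(\tilde E_s-E_s)E_s'\ud z\big].
\]
It is unchanged by small deformations of $\Gamma_s$ with endpoints on $\R$. So we may freeze the contour when differentiating in $s$.

At $s=0$ the integrand is analytic beneath the contour and real on $\R$, so $I(0)=0$. At $s=t$ there is no future curve. We complete the contour by the real segment through $X^j_t$ and push it up to $\infty$. The expansions of $G_t$ and $\tilde G_t$ give $I(t)=-2\pi(\tilde T_j(t)-T_j(t))$ in both cases.

Differentiating, and integrating by parts with real boundary terms,
\begin{align*}
I'(s)&=\Im\int_{\Gamma_s}\big[(E_s'V_s-\tilde E_s'\tilde V_s)E_s'-(\tilde E_s-E_s)(E_s'V_s)'\big]\ud z\\
&=\Im\int_{\Gamma_s}\tilde E_s'E_s'\,(V_s-\tilde V_s)\ud z .
\end{align*}

\emph{Step 3: the estimate.}
Expand $\tilde V_s-V_s$ in $D_s$. We obtain
\begin{gather*}
\tilde T_j(t)-T_j(t)=\sum_i\int_0^tQ^i(s)D^i_s\ud s+O\Big((1+m)^2\int_0^t|D|^2\ell^{-2}\Big),\\
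Q^i(s)=-\frac1{2\pi}\Im\int_{\Gamma_s}\tilde E_s'E_s'\,v'(z-X^i_s)\ud z .
\end{gather*}
By \eqref{eq:E}, $|Q^i|\lesssim(1+m)^2\ell^{-1}$ and $|(Q^i)'|\lesssim(1+m)^2(\ell^{-3}+|\dot X|\ell^{-2})$.

Up to the factor $(1+m)^2$, \eqref{eq:sum} bounds $\int Q^ik^i$ by $\eps\rho^{1/2}\ell$. After integration by parts, it also bounds it by $\eps\rho^{3/2}/\ell$. The smaller of the two is at most $\eps\rho$. By Lemma~\ref{lem:driver}, $e$ contributes $O(\eps\rho)$ and the quadratic term contributes $O(\eps^2\rho)$, up to the same factor. In the fine regime all three contributions are $o(\eps u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pert}}
Define $t'$ by $T_j(t')=\tilde T_j(t)$. Then $\Delta_j(t)=|\varphi(\tilde\gamma^j(t))-\varphi(\gamma^j(t'))|$ and $t'\ge t/n$. By Lemma~\ref{lem:flow}(1), the points $\tilde\gamma^j(t)$, $\gamma^j(t)$, $\gamma^j(t')$ lie in a half-plane $\{\Im z\ge a\}$ on which
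\[
|\varphi-\varphi(\ii\infty)|\lesssim e^{-m/4},\qquad\text{and}\qquad|\varphi'|\lesssim\ell^{-1}e^{-m/2}\ \text{ if }\eps m\le10.
\]
If \eqref{eq:near} fails, the first bound gives $\Delta_j(t)\lesssim e^{-m/4}\le\eps u\,e^{-m/20}$. So assume \eqref{eq:near}.

Since $T_j'\ge1$, we have $|t'-t|\le|\tilde T_j(t)-T_j(t)|$. Lemmas~\ref{lem:speed}(1) and~\ref{lem:clock} give
\begin{equation}\label{eq:shiftt}
|\gamma^j(t')-\gamma^j(t)|\lesssim(1+m)^2\eps\rho/b.
\end{equation}
We claim that also
\begin{equation}\label{eq:tip}
|\tilde\gamma^j(t)-\gamma^j(t)|\lesssim\eps\rho/b.
\end{equation}
Together these give $\Delta_j(t)\lesssim(1+m)^2\eps u\,e^{-3m/10}$, which implies \eqref{eq:pert}.

To prove \eqref{eq:tip}, let $d=C\eps\sqrt{\rho(t)}$, with $C\ge1$ as in Lemma~\ref{lem:driver}. Suppose first that $d^2>R$. Since $d\lesssim\sqrt\eps\,\ell$, we have $R=t$ and $b\le d$. Both controls have oscillation $O(d)$ on $[0,t]$. By \eqref{eq:basic}, both tips are within $O(d)$ of $x_j$, and $d\le d^2/b\lesssim\eps\rho/b$.

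Now suppose $d^2\le R$. Then $d\ge d^2/b\ge\eps^2u\ell\ge e^{-3/\eps}\ell$. So $\eps\lambda(t,d^2)\le16$, and \eqref{eq:lin} applies. Its remainder is
\[
O\Big(\frac{\eps\rho}b\cdot\eps\log\frac1{\eps^2u}\Big)=O(\eps\rho/b).
\]
By \eqref{eq:kernel} and Lemma~\ref{lem:driver}, $e$ contributes $O(\eps\rho/\ell)$ to the linear term. For $k$, we use \eqref{eq:kernel} and \eqref{eq:K}, integrating by parts in the second bound:
\begin{equation}\label{eq:split}
\Big|\int_0^rK^i(s)k^i_{t-s}\ud s\Big|\lesssim\frac{\eps\sqrt{\rho r}}b,\qquad\Big|\int_r^tK^i(s)k^i_{t-s}\ud s\Big|\lesssim\frac{\eps\rho^{3/2}}{b\sqrt r}.
\end{equation}
Taking $r=\min\{\rho,t\}$, with the second integral absent if $r=t$, proves \eqref{eq:tip}.

In the fine regime, the left side of \eqref{eq:shiftt}, the remainder and the contribution of $e$ are all $o(\eps u)$. For small fixed $\theta$, \eqref{eq:split} shows that $s\notin[\theta\rho,\rho/\theta]$ contributes $O(\sqrt\theta\,\eps u)$ to the linear term. The same is true in the integral defining $\LI k^j(t)$. On $[\theta\rho,\rho/\theta]$ we use \eqref{eq:local} with $r=\rho$. This yields $|\tilde\gamma^j(t)-\gamma^j(t)|=\nu_j(t)|\LI k^j(t)|+o(\eps u)$, and hence \eqref{eq:fine}. \qed

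\begin{lemma}\label{lem:good}
On $\{\LE\le M\}$, the map $h\mapsto\gamma$ is continuous from the weak topology to $\X$. In particular, the level sets of $\LJ$ are compact, and $\LJ(\gamma)\to0$ implies $\gamma\to\gamma_0$.
\end{lemma}
\begin{proof}
If $h_i\to h$ weakly, then $k=h_i-h$ tends to $0$ locally uniformly and $|k_t|\lesssim\sqrt t$. For $u=1$, the ratio $t/\rho(t)$ tends to $0$ as $t\to0$ and as $t\to\infty$. So for each fixed $\eps$, we have $k\in\LK(1,\infty)$ for large $i$. Apply \eqref{eq:pert}.
\end{proof}

\subsection{Large deviation with error term: proof of Theorem~\ref{thm:main}}
From now on $\eps=\sqrt\kappa$. Let $\LK_{\rm reg}$ be the set of $(1,\eps/2)$-regular controls. If $\LE(h)\le M$ and $k\in\LK_{\rm reg}$, then $h+k$ is $(\Lambda,\eps)$-regular with $\Lambda=16M+2$. Take $C_1$ from Proposition~\ref{prop:pert}, and put
\[
u=\delta/(C_1\eps),\qquad\LK=\LK(u,\infty)\cap\LK_{\rm reg}.
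\]
For small $\kappa$ we have $e^{-2/\eps}\le\eps u\le1$. By Lemma~\ref{lem:prob} and the Gaussian correlation inequality,
\[
\PP[\eps B\in\LK]\ge\exp(-C\sqrt\kappa/\delta).
\]
The control $\eps B$ is almost surely simple. By \eqref{eq:pert}, if it belongs to $h+\LK$ with $\LE(h)\le M$, then its configuration is within $\delta$ of the configuration of $h$.

For \eqref{eq:lower}, take $\gamma\in A^{-\delta}$ whose control $h$ has energy at most $M$. Lemma~\ref{lem:shift} gives
\[
\PP^\kappa[A]\ge\PP[\eps B\in h+\LK]\ge e^{-\LJ(\gamma)/\kappa}\,\PP[\eps B\in\LK],
\]
and we optimize over $\gamma$.

For \eqref{eq:upper}, let $a=\min\{\LJ(A^{+\delta}),M\}$. If the configuration of $\eps B$ lies in $A$, then $\eps B\notin\LK+\{\LE<a\}$. By Lemma~\ref{lem:shift}, $\PP^\kappa[A]\le e^{-a/\kappa}/\PP[\eps B\in\LK]$. \qed

\section{Small balls and optimality}\label{sec:balls}
This section proves the remaining results. We write $u=\delta/\eps$. The hypotheses of Theorem~\ref{thm:exact} say that $u\to0$ and $\eps\log(1/u)\to0$. Let $h$ be the control of $\gamma$.

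\subsection{Lower bound in Theorem~\ref{thm:exact}}
Take $M\ge\LJ(\gamma)$, and $\Lambda,C_1$ as in the last proof. Fix a small $\theta>0$. Choose $t_0\in(0,1)$ and $t_1>t_0$ with
\[
C_1\sqrt{t_0}\le\theta,\qquad C_1e^{-m(t_1)/20}\le\theta.
\]
Take a partition $t_0=s_1<\dots<s_{N+1}=t_1$ and points $0<s_i^-<s_i$. With $\sigma_{ij}=\max_{[s_i,s_{i+1}]}\sigma_j$, we can arrange that
\[
\sum_{i,j}\sigma_{ij}(s_{i+1}-s_i^-)\le L(\gamma)+\theta.
\]
Let $\LK$ be the set of $k\in\LK_{\rm reg}\cap\LK(u/C_1,t_0)\cap\LK(u/\theta,\infty)$ such that, for all $i$ and $j$,
\[
|k_{s_i^-}|\le\eps u^2,\qquad\sigma_{ij}\sup_{[0,s_{i+1}-s_i^-]}\big|\LI\big(k^j_{s_i^-+\cdot}-k^j_{s_i^-}\big)\big|\le(1-\theta)\delta.
\]

Suppose that $k\in\LK$ and $h+k$ is simple. For $t\le t_0$, \eqref{eq:pert} with parameter $u/C_1$ gives $\Delta_j(t)\le\delta$. For $t\ge t_1$, the same follows from \eqref{eq:pert} with parameter $u/\theta$.

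For $t\in[s_i,s_{i+1}]$, write
\[
\LI k^j(t)=\int_0^{s_i^-}\frac{k^j_s\ud s}{2\sqrt{t-s}}+k^j_{s_i^-}\sqrt{t-s_i^-}+\LI\big(k^j_{s_i^-+\cdot}-k^j_{s_i^-}\big)(t-s_i^-).
\]
The first term is $O(\eps u^{3/2})$ by integration by parts, and the second is $O(\eps u^2)$. So \eqref{eq:fine} gives $\Delta_j(t)\le\delta$ for small $\kappa$. Thus the configuration of $h+k$ lies in $\ball(\gamma,\delta)$.

By the Gaussian correlation inequality, Lemma~\ref{lem:prob}, \eqref{eq:cstar} and scaling,
\[
u\log\PP[\eps B\in\LK]\ge-C\theta-\frac{c_*(L(\gamma)+\theta)}{1-\theta}-o(1).
\]
Here the conditions $|k_{s_i^-}|\le\eps u^2$ cost only a power of $u$. Lemma~\ref{lem:shift} and $\theta\to0$ now give
\[
\log\PP^\kappa[\ball(\gamma,\delta)]\ge-\LJ(\gamma)/\kappa-(c_*L(\gamma)+o(1))/u .
\]

\subsection{Upper bound in Theorem~\ref{thm:exact}}
We first bound the cost due to length. For later use, we allow the center of the ball to move.

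\begin{lemma}\label{lem:upper}
Let $h^\circ$ be a control whose derivative is smooth and compactly supported, and let $\QQ$ be the law of the configuration with control $h^\circ+\eps B$. Let $\xi=\xi_\kappa\in\X$ have bounded energy and converge to $\gamma$. If $u\to0$ and $\eps\log(1/u)\to0$, then
\[
\limsup_{\kappa\to0}u\log\QQ[\ball(\xi,\delta)]\le-c_*L(\gamma).
\]
\end{lemma}
\begin{proof}
Tildes refer to the random configuration, whose control is $w$, and $(\LF_s)$ is the filtration of $B$. Fix $0<t_0<t_1$, $\theta>0$, $N>0$ and a finite set $S\subset(0,N]$.

By Lemma~\ref{lem:cont}, there is a deterministic $\alpha\to0$ such that, on $\ball(\xi,\delta)$, the functions $w,\tilde X,\tilde T,\tilde\gamma$ are within $\alpha$ of $h,X,T,\gamma$ on $[0,t_1+1]$. Let $H_s\in\LF_s$ be the event that this holds on $[0,s]$, and that
\[
|\varphi(\tilde\gamma^j(t))-\varphi(\hat\xi^j(\tilde T_j(t)))|\le\delta\qquad\text{for all }j\text{ and }t\le s.
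\]
We will show that, uniformly on $H_s$ and in $s\in[t_0,t_1]$,
\begin{equation}\label{eq:block}
\QQ[H_{s+Nu}\mid\LF_s]\le\prod_j\PP\Big[\max_{\tau\in S}|\LI B^j(\tau)|\le\frac{1+\theta}{\sigma_j(s)}\Big]+o(1).
\end{equation}

Condition on $\LF_s$, and put $\hat B=B_{s+\cdot}-B_s$. A superscript $\circ$ denotes the continuation in which $\hat B$ is replaced by $0$; it is $\LF_s$-measurable. We write $o_\QQ$ and $O_\QQ$ for bounds in conditional probability, with the above uniformity. Fix $j$ and $\tau\in S$, and set
\[
r=\tau u,\qquad t=s+r,\qquad\tilde z=\tilde g_s(\tilde\gamma^j(t)),\qquad z^\circ=\tilde g_s(\gamma^{\circ j}(t)).
\]

\emph{Step 1: displacement of the tip.}
The chain restarted at time $s$ is of the same type, and its initial gap is bounded below. With probability tending to one, its control is $(\Lambda,\eps)$-regular for a fixed $\Lambda$, by Lemma~\ref{lem:prob}. On the block $[s,s+Nu]$, the difference $D$ of the two drivers equals $\eps\hat B+O(u\sup|\eps\hat B|)$, as in Lemma~\ref{lem:driver}. So $\sup|D|=O_\QQ(\eps\sqrt u)$.

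Apply \eqref{eq:lin} to the restarted chain at time $r$, with $d=\eps^{3/4}\sqrt u$. The remainder is $o(\eps\sqrt u)$. For this chain $\Pi(r)=1$, and \eqref{eq:local} holds uniformly in $s$ because $\dot h^\circ$ is bounded. With \eqref{eq:kernel}, we obtain
\begin{equation}\label{eq:clt}
z^\circ-\tilde X^j_s=2\ii\sqrt r\,(1+o(1)),\qquad\tilde z-z^\circ=\frac\eps{\sqrt r}\,\LI\hat B^j(r)+o_\QQ(\eps\sqrt u).
\end{equation}

\emph{Step 2: the clocks.}
We show that $\tilde T_j(t)-T_j^\circ(t)=o_\QQ(\delta)$. By Step 1 of the proof of Lemma~\ref{lem:clock}, on $H_s$ the map $\tilde\psi_s$ is univalent in a disc of fixed radius around $\tilde X^j_s$, and $1\le\tilde\psi_s'(\tilde X^j_s)\lesssim1$.

Consider either continuation and a time $t'$ in the block. On a smaller fixed circle, $\psi_{t'}$ is the composition of three maps: the backward flow of $V$ from $t'$ to $s$, the map $\tilde\psi_s$, and the forward flow of the field $\psi'(X^j)^2\,v(\cdot-\psi(X^j))$ from $s$ to $t'$. With probability tending to one the drivers move by $o(1)$ during the block. A continuity argument then shows that both flows stay away from their poles, and that $\psi_{t'}=\tilde\psi_s+O(u)$ inside the circle.

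Let $e$ be the supremum of $|\tilde\psi-\psi^\circ|$ over the circle and the block. By Cauchy's estimates, the values of $\psi(X^j)$ and $\psi'(X^j)$ for the two continuations differ by $O(e+\sup|D|)$. Comparing the flows gives $e\lesssim u(e+\sup|D|)$. Hence the derivatives of the two clocks differ by $O(\sup|D|)$, and the clocks differ by $O_\QQ(\eps u^{3/2})$.

\emph{Step 3: the derivative.}
On $H_{s+Nu}$, \eqref{eq:mono} applies to the backward flow of $\tilde\gamma^j(t)$ up to a small fixed time $r_*$. It gives
\[
|\tilde\Pi(r)|/\tilde Y_r\ge e^{-Cr_*}\,|\tilde\Pi(r_*)|/\tilde Y_{r_*}.
\]
The ratio on the right depends continuously on the driver and on the point $\tilde\gamma^j(t)$. So it is within $o(1)$ of the corresponding ratio for $\gamma$ at time $s$. By Lemma~\ref{lem:speed}, the latter tends to $\nu_j(s)/2$ as $r_*\to0$.

We have $\tilde\Pi(r)=\tilde f_s'(\tilde z)$ and $\tilde Y_r=\Im\tilde z$. By \eqref{eq:clt} and Koebe's distortion theorem, on $H_{s+Nu}$,
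\begin{gather*}
|\tilde f_s'(z^\circ)|\ge(\nu_j(s)-o_\QQ(1))\sqrt r,\\
\tilde\gamma^j(t)-\gamma^{\circ j}(t)=\tilde f_s'(z^\circ)(\tilde z-z^\circ)(1+o_\QQ(1)).
\end{gather*}

\emph{Step 4: conclusion.}
On $H_{s+Nu}$ we also have
\[
|\tilde\gamma^j(t)-\hat\xi^j(\tilde T_j(t))|\le(1+o(1))\,\delta/|\varphi'(\gamma^j(s))|.
\]
By Step 2 and Lemma~\ref{lem:speed}(1), we may replace $\tilde T_j(t)$ by $T_j^\circ(t)$ at the cost of $o_\QQ(\delta)$. Divide by $\delta\tilde f_s'(z^\circ)/\sqrt r$, take real parts, and use Steps 1 and 3. We find
\[
\big|u^{-1}\LI\hat B^j(\tau u)-\alpha_{j,\tau}\big|\le1/\sigma_j(s)+o_\QQ(1),
\]
with $\LF_s$-measurable numbers $\alpha_{j,\tau}$. The process $u^{-1}\LI\hat B(u\,\cdot)$ has the law of $\LI B$. So Anderson's inequality gives \eqref{eq:block}.

By \eqref{eq:cstar} and scaling, we can choose $N$ large, and then $S$ fine, so that the product in \eqref{eq:block} is at most $\frac12\exp(-(1-2\theta)c_*N\sum_j\sigma_j(s))$ for all $s\in[t_0,t_1]$. Multiplying over consecutive blocks,
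\[
\limsup u\log\QQ[\ball(\xi,\delta)]\le-(1-2\theta)c_*\sum_j\int_{t_0}^{t_1}\sigma_j .
\]
Let $\theta\to0$, $t_0\to0$ and $t_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
It remains to prove the upper bound. If $\LJ(\gamma)=0$, it is Lemma~\ref{lem:upper} with $h^\circ=0$ and $\xi=\gamma$. Otherwise choose $h^\circ$ with $\LE(h-h^\circ)\le\theta\LJ(\gamma)$. By Lemma~\ref{lem:cont}, $w\to h$ locally uniformly on $\ball(\gamma,\delta)$. So the Cameron--Martin formula and integration by parts give, on this ball,
\[
\kappa\log\frac{\mathrm d\PP^\kappa}{\mathrm d\QQ}=\LE(h^\circ)-\int\dot h^\circ\cdot\mathrm dw=-\LE(h)+\LE(h-h^\circ)+o(1).
\]
Combine this with Lemma~\ref{lem:upper} and let $\theta\to0$.
\end{proof}

\subsection{Optimality: proof of Proposition~\ref{prop:opt}}
(1) We use the packing argument of Kuelbs and Li~\cite{KL}. Fix a small $\theta$ and let $a=\theta^3\kappa/u$, so that $a\to0$. Define
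\[
A_\kappa=\{\gamma:\dist(\gamma,\{\LJ\le a\})>\delta\}.
\]
Then $\LJ(A_\kappa^{+\delta})\ge a=\theta^3\kappa^{3/2}/\delta$.

Take a maximal family in $\{\LJ\le a\}$ with mutual distances greater than $2\delta$. The $\delta$-balls around its members are disjoint. By \eqref{eq:lower} with $M=1$, each of them has $\PP^{\theta^2\kappa}$-measure at least $e^{-(1+C)\theta/u}$. So the family has at most $e^{(1+C)\theta/u}$ members.

The $3\delta$-balls around them cover $\X\setminus A_\kappa$. Their centers tend uniformly to $\gamma_0$ by Lemma~\ref{lem:good}. By Lemma~\ref{lem:upper}, each has $\PP^\kappa$-measure at most $e^{-c_*L(\gamma_0)/(4u)}$ for small $\kappa$. If $\theta$ is small, it follows that $\PP^\kappa[A_\kappa]\to1$.

\medskip
(2) Take $x_1=0$, so that $\gamma_0(t)=2\ii\sqrt t$. Consider a curve in $\ball(\gamma_0,\delta)$ and its backward flow at a time $t\in[1,3]$. Here $(Y^2)'=4-4U^2/|Z|^2$ and $Y_t^2\ge4t-C\delta$. Hence
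\[
\int_0^t\frac{U^2}{|Z|^2}\ud r\le C\delta,\qquad\text{and}\qquad r\le Y_r^2\le4r\ \text{ for }r\ge\sqrt\delta.
\]
Divide $[1,2]$ into intervals $I$ of length $l\le\sqrt\delta$, and put
\[
\chi_I=\inf_{a\in\R}\int_I\min\{(w_s-a)^2,l\}\ud s.
\]
Suppose that $r=t-\sup I\ge\sqrt\delta$, and let $e_I$ be the integral of $U^2/|Z|^2$ over $t-I$. On that interval, $\Re z$ varies by $O(\sqrt{le_I/r})$, by Cauchy--Schwarz. Also $\min\{U^2,l\}\lesssim rU^2/|Z|^2$. Since $w=\Re z-U$, we get $\chi_I\lesssim re_I$.

Thus $\sum\chi_I/(t-\sup I)\lesssim\delta$, where the sum is over these intervals. Integrating over $t\in[1,3]$ gives
\[
\sum_I\chi_I\le C\delta/\log(1/\delta).
\]
For $w=\sqrt\kappa B$ we have $\chi_I\ge\kappa l^2\chi_I'$, where the $\chi'_I$ are i.i.d., positive, and have a law free of $\kappa$ and $l$. Choose $1/l=\lfloor c\kappa\delta^{-1}\log(1/\delta)\rfloor$; then $l\le\sqrt\delta$. On the ball, the average of the $1/l$ variables $\chi'_I$ is at most $Cc$. For small $c$, Chernoff's bound shows that this has probability at most $e^{-1/l}$. \qed

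\subsection{Laplace principle: proof of Proposition~\ref{prop:laplace}}
The space $\X$ has diameter at most $2$. So we may assume $\Phi(\gamma_0)=0$ and $|\Phi|\le2$. Put $I=\inf(\Phi+\LJ)\le0$, $\delta=\kappa^{3/4}$ and $M=5$.

Apply \eqref{eq:lower} to the $\delta$-ball around a near-minimizer of $\Phi+\LJ$, whose energy is at most $3$. This gives $\kappa\log\E^\kappa[e^{-\Phi/\kappa}]\ge-I-C\kappa^{3/4}$.

Conversely, $O(1/\delta)$ sets $A_i=\{i\delta\le\Phi<(i+1)\delta\}$ cover $\X$, and $\min\{\LJ(A_i^{+\delta}),M\}\ge I-(i+2)\delta$. By \eqref{eq:upper}, each contributes at most $\exp(-(I-C\kappa^{3/4})/\kappa)$. This proves the first assertion.

For $\Phi=\dist(\cdot,\gamma_0)$ we have $I=0$ and
\[
\E^\kappa[e^{-\Phi/\kappa}]=\kappa^{-1}\int_0^\infty e^{-\delta/\kappa}\,\PP^\kappa[\ball(\gamma_0,\delta)]\ud\delta.
\]
At $\delta=a\kappa^{3/4}$, Theorem~\ref{thm:exact} shows that the logarithm of the integrand is $-\kappa^{-1/4}(a+c_*L(\gamma_0)/a+o(1))$. The probability is monotone in $\delta$, so Laplace's method applies. The minimum over $a$ is $2\sqrt{c_*L(\gamma_0)}$. \qed

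\appendix
\section{Gaussian estimates}\label{app}
We use the following results, besides Gaussian concentration.
\begin{itemize}
\item For a centered Gaussian measure, a symmetric convex set has at least the mass of any of its translates (Anderson's inequality). Two closed symmetric convex sets are positively correlated (the Gaussian correlation inequality \cite{R}).
\item If $N$ is a standard Gaussian vector in $\R^d$ and $K$ is a closed symmetric convex set, then
\begin{equation}\label{eq:tau}
\E\big[e^{\dist(N,K)^2/2}\big]\,\PP[N\in K]\le1.
\end{equation}
This is a case of the symmetric property $(\tau)$ \cite{AKM,L}.
\item For all $t,a>0$, each of the events
\begin{equation}\label{eq:sb}
\Big\{\sup_{s\le t}|B_s|\le a^{1/2}\Big\},\qquad\Big\{\sup_{s\le t}\Big|\int_0^sB\Big|\le a^{3/2}\Big\}
\end{equation}
has probability at least $e^{-Ct/a}$. By scaling, this is the classical small ball estimate for Brownian motion and that of \cite{KS} for its integral; for $a\ge t$ it follows from Gaussian tail bounds.
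\end{itemize}

\begin{lemma}\label{lem:shift}
Let $\LK$ be a symmetric convex set of controls, closed under locally uniform convergence, with $p=\PP[\eps B\in\LK]>0$. Then, for $\LE(h)<\infty$ and $a\ge0$,
\[
\PP[\eps B\in h+\LK]\ge p\,e^{-\LE(h)/\eps^2},\qquad\PP\big[\eps B\notin\LK+\{\LE<a\}\big]\le p^{-1}e^{-a/\eps^2}.
\]
\end{lemma}
\begin{proof}
The first bound follows from the Cameron--Martin formula, the symmetry of $\LK$ and Jensen's inequality.

For the second, write $\LK$ as a countable intersection of symmetric slabs, and let $\LK_N$ be the intersection of the first $N$. Put $\LE_N(w)=\inf\{\LE(h):w-h\in\LK_N\}$. This function depends on finitely many Gaussian coordinates, and \eqref{eq:tau} gives $\E[\exp(\LE_N(\eps B)/\eps^2)]\le1/p$. By weak compactness of energy balls, $\LE_N(w)$ increases to $\inf\{\LE(h):w-h\in\LK\}$. Apply monotone convergence and Markov's inequality.
\end{proof}

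\begin{lemma}\label{lem:prob}
For all $u>0$, $t\in(0,\infty]$ and small $\eps$,
\[
\PP[\eps B\in\LK(u,t)]\ge\exp\big(-C\min\{1,\sqrt t\}/u\big),\qquad\PP[\eps B\in\LK_{\rm reg}]\ge1-Ce^{-c/\eps^2}.
\]
\end{lemma}
\begin{proof}
For each $i\in\mathbb Z$ with $2^i\le t$, impose the events \eqref{eq:sb} on $[0,2^{i+1}]$ with $a=\rho(2^i)$. Together they imply \eqref{eq:K}. By the correlation inequality, their intersection has probability at least $\exp(-C\sum2^i/\rho(2^i))$. The sum is $O(\min\{1,\sqrt t\}/u)$.

For the second bound, fix integers $N,N'\ge0$. Let $\ell_N$ be the value of $\ell$ where $m=N+1$, and put $r_*=\ell_N^2e^{-N'-1}$. Consider the pairs $(t,r)$ with $m(t)\in[N,N+1]$ and $r\in[r_*,er_*]$; for them $\lambda(t,r)\ge N+N'-1$. Each such $t$ lies within $r_*$ to the left of one of at most $e^{N'+2}$ grid points $t_*$. For $w=\eps B$, the integral in \eqref{eq:reg} is then at most $\eps^2S^2$, where
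\[
S^2=\int_{r_*}^{\ell_N^2}\operatorname{osc}\big(B;[t_*-2s,t_*]\big)^2\,\frac{\mathrm ds}{s^2}.
\]
The seminorm $S$ satisfies $\E[S^2]\le C(N'+1)$. By Hardy's inequality, it is at most a constant times the Cameron--Martin norm. Gaussian concentration therefore gives
\[
\PP\big[\eps^2S^2>\tfrac12+\tfrac\eps2(N+N')\big]\le\exp\big(C(N'+1)-c\eps^{-2}-c\eps^{-1}(N+N')\big).
\]
Sum over the grid points and over $N,N'$.
\end{proof}

\begin{lemma}\label{lem:cstar}
The limit \eqref{eq:cstar} exists and lies in $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $p(N)=\PP[\sup_{[0,N]}|\LI B|\le1]$. By scaling, $p(N)=\PP[\sup_{[0,1]}|\LI B|\le1/N]$. Conditioning at time $N$ and using Anderson's inequality gives $p(N+N')\le p(N)p(N')$. So $-N^{-1}\log p(N)$ converges to a limit in $(0,\infty]$. On the two events \eqref{eq:sb} with $t=N$, splitting the integral at $r=a$ as in \eqref{eq:split} gives $|\LI B|\le Ca$ on $[0,N]$. Hence $p(N)\ge e^{-CN}$, and the limit is finite.
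\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHP1} O.~Abuzaid, V.~O.~Healey, E.~Peltola. Large deviations of Dyson Brownian motion on the circle and multiradial SLE$_{0+}$. arXiv:2407.13762.
\bibitem{AHP2} O.~Abuzaid, V.~O.~Healey, E.~Peltola. Multiradial Schramm--Loewner evolution: infinite-time large deviations and transience. arXiv:2604.13387.
\bibitem{AP} O.~Abuzaid, E.~Peltola. Large deviations of SLE$_{0+}$ variants in the capacity parameterization. arXiv:2503.02795.
\bibitem{dA} A.~de Acosta. Small deviations in the functional central limit theorem with applications to functional laws of the iterated logarithm. \emph{Ann. Probab.} 11 (1983).
\bibitem{AKM} S.~Artstein-Avidan, B.~Klartag, V.~Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51 (2004).
\bibitem{CW} M.~Carfagnini, Y.~Wang. Onsager--Machlup functional for SLE$_\kappa$ loop measures. arXiv:2311.00209.
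\bibitem{CHW} M.~Chen, C.~Huang, H.~Wu. Multi-time Loewner energy: rate function for large deviation. arXiv:2602.20642.
\bibitem{F} S.~Fan. Onsager--Machlup functional for multiple SLEs. arXiv:2508.06815.
\bibitem{FS} P.~K.~Friz, A.~Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{G} V.~Guskov. A large deviation principle for the Schramm--Loewner evolution in the uniform topology. arXiv:2209.00673.
\bibitem{HL} V.~O.~Healey, G.~F.~Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields} 181 (2021).
\bibitem{KS} D.~Khoshnevisan, Z.~Shi. Chung's law for integrated Brownian motion. \emph{Trans. Amer. Math. Soc.} 350 (1998).
\bibitem{K} E.~Krusell. The $\rho$-Loewner energy: large deviations, minimizers, and alternative descriptions. arXiv:2410.08969.
\bibitem{KL} J.~Kuelbs, W.~V.~Li. Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.} 116 (1993).
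\bibitem{L} J.~Lehec. The symmetric property $(\tau)$ for the Gaussian measure. \emph{Ann. Fac. Sci. Toulouse Math.} 17 (2008).
\bibitem{LL} W.~V.~Li, W.~Linde. Existence of small ball constants for fractional Brownian motions. \emph{C. R. Acad. Sci. Paris} 326 (1998).
\bibitem{LiLi} M.~Lifshits, W.~Linde. Small deviations of weighted fractional processes and average non-linear approximation. \emph{Trans. Amer. Math. Soc.} 357 (2005).
\bibitem{PW} E.~Peltola, Y.~Wang. Large deviations of multichordal SLE$_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. arXiv:2006.08574.
\bibitem{RTZ} S.~Rohde, H.~Tran, M.~Zinsmeister. The Loewner equation and Lipschitz graphs. \emph{Rev. Mat. Iberoam.} 34 (2018).
\bibitem{R} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014).
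\bibitem{S} S.~Schlei\ss inger. The multiple-slit version of Loewner's differential equation and pointwise H\"older continuity of driving functions. \emph{Ann. Acad. Sci. Fenn. Math.} 37 (2012).
\bibitem{TY} H.~Tran, Y.~Yuan. A support theorem for SLE curves. arXiv:1810.10843.
\bibitem{W} Y.~Wang. The energy of a deterministic Loewner chain: reversibility and interpretation via SLE$_{0+}$. \emph{J. Eur. Math. Soc.} 21 (2019).
\end{thebibliography}

\end{document}
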